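# A convex potential for the Joyce–Lee–Tsui Lagrangian expanders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Joyce, Lee and Tsui constructed a Lagrangian self-expander asymptotic to any two transverse Lagrangian planes whose characteristic angles have sum less than $\pi$. We give a short proof of their full theorem. The asymptotic angles are the gradient of one explicit convex function, so the expander with prescribed angles is found by a minimization. Two supplementary sections recover their translating solitons and periodic solutions.

## 1. The theorem and what is new

Let $n\ge1$, $\alpha\ge0$, $a\in(0,\infty)^n$ and $\psi\in\mathbb R^n$. Put
$$G(y)=e^{\alpha y^2}\prod_{j=1}^n(1+a_jy^2),\qquad P(y)=\frac{G(y)-1}{y^2}.$$
The function $P$ is smooth, even and positive on $\mathbb R$. Define
$$r_j(y)=\sqrt{a_j^{-1}+y^2},\qquad \phi_j(y)=\int_0^y\frac{dv}{r_j(v)^2\sqrt{P(v)}},\qquad \bar\phi_j=\phi_j(+\infty),$$
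$$w_j=r_je^{i(\psi_j+\phi_j)},\qquad \theta=\sum_{j=1}^n(\psi_j+\phi_j)+\arg\bigl(y+iP^{-1/2}\bigr).$$
The differential system of [JLT], for nowhere zero functions $w_j(s)$ and nonzero real constants $\lambda_j$, can be written
$$\overline{w_j}\,\dot w_j=\lambda_j\zeta,\qquad \dot\theta=-\alpha\operatorname{Im}\zeta,\qquad\text{where }\zeta=e^{i\theta}\,\overline{w_1\cdots w_n}.\tag{1}$$

**Theorem 1** ([JLT, Theorems C and D]).

**(a)** The map $F(x,y)=(x_1w_1(y),\dots,x_nw_n(y))$ is a proper Lagrangian embedding $\mathbb S^{n-1}\times\mathbb R\to\mathbb C^n$. Its image $L$ has Lagrangian angle $\theta$ and satisfies $H=\alpha F^\perp$.

**(b)** After reparametrization, the curves $(w,\theta)$ are exactly the maximal solutions of (1) with all $\lambda_j=1$ and $\operatorname{Im}\zeta>0$. (This is the condition $A<0$ of [JLT].)

**(c)** As $y\to\pm\infty$, $L$ is asymptotic to the plane $\Pi_\pm=U_\pm\mathbb R^n$, where $U_\pm=\operatorname{diag}(e^{i(\psi_j\pm\bar\phi_j)})$.

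**(d)** For fixed $\alpha>0$, the map $\Phi:a\mapsto(\bar\phi_1,\dots,\bar\phi_n)$ is a diffeomorphism from $(0,\infty)^n$ onto $\{p:p_j>0,\ \sum p_j<\pi/2\}$.

**(e)** For $\alpha=0$, the image of $\Phi$ is $\{p:p_j>0,\ \sum p_j=\pi/2\}$. Its fibres are the rays $\{\kappa a:\kappa>0\}$, and replacing $a$ by $\kappa a$ replaces $L$ by $\kappa^{-1/2}L$.

An ordered pair of transverse Lagrangian planes has characteristic angles $\chi_j\in(0,\pi)$ if it is unitarily equivalent to $(\mathbb R^n,\operatorname{diag}(e^{i\chi_j})\mathbb R^n)$. This model pair equals $(\Pi_-,\Pi_+)$ exactly when $\bar\phi_j=\chi_j/2$ and $\psi_j\equiv\chi_j/2\pmod\pi$. The set $L$ depends on $\psi_j$ only modulo $\pi$. So if $\sum\chi_j<\pi$, then for each $\alpha>0$ the family contains exactly one expander asymptotic to that ordered pair.

### Previous work

The case $\alpha=0$ is due to Lawlor [L]; see also Harvey [H] and Joyce [J]. Anciaux [A] found the $SO(n)$-invariant examples. Uniqueness among larger classes of Lagrangians is a separate problem, treated in [LN] and [IJO].

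The only proof of Theorem 1 that I know is the original one. Recent work still quotes it for the bijectivity of $\Phi$ [Yu, §2.2]. It obtains (a) and (b) from determinant and metric computations and a qualitative study of (1). It then proves (d) in four steps:

1. The Jacobian of $\Phi$ is invertible, by diagonal dominance.
2. $\Phi$ extends continuously to a closed simplex in $\mathbb{RP}^n$, respecting its faces.
3. Induction on $n$ and degree theory give surjectivity, following [L, Lemma 10].
4. Covering space theory gives injectivity.

### What is new

The new ingredient is the potential $W$ in (4) below. In the variables $t_j=\log a_j$, with $a_0=\alpha$, it satisfies
$$\nabla W=\bar\phi,\qquad W\text{ is convex},\qquad W\ge\tfrac\pi2\max_jt_j.$$
Each property takes a few lines, and together they prove (d) and (e). No boundary extension, induction, degree theory or covering space is needed. The identity behind $W$ also gives the expander equation. Part (b) then follows from uniqueness for ODEs, with no qualitative analysis.

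Finding prescribed angles by minimizing a convex function of logarithmic parameters is Colin de Verdière's method for circle packings [CdV]. Writing angle increments as derivatives of an action integral is classical mechanics. The closest precedent I know concerns Yan's $\mathbb Z_2$-harmonic functions, which are small-angle limits of Lawlor necks. Zhou [Z] proved their parameter map injective using a potential with positive Hessian, and Yan [Ya, §4] proved it surjective by topological induction. The sign of the off-diagonal derivatives used below is already in [JLT], and a direct computation of $\theta'$ appears in [Yu, Proposition 2.5].

Sections 2 and 3 are the complete proof. Beyond calculus and ODE uniqueness, they use only the standard formula $H=J\nabla\theta$ for a Lagrangian with Lagrangian angle $\theta$ [HL].

## 2. The angle map: proof of (d) and (e)

Treat $\alpha$ as one more parameter, with its own angle:
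$$a_0=\alpha,\qquad \phi_0(y)=\int_0^y\frac{\alpha\,dv}{\sqrt{P(v)}},\qquad \bar\phi_0=\phi_0(+\infty).$$
Let
$$\beta=\arctan\bigl(y\sqrt P\bigr),\qquad\text{so that}\qquad \cos^2\beta=1/G.$$
Logarithmic differentiation gives $2y\sqrt P\,d\beta=d\log G$, where $d$ may act on $y$ or on the parameters. Hence
$$\frac{\partial\beta}{\partial y}=\sum_{j=0}^n\phi_j',\qquad a_j\frac{\partial\beta}{\partial a_j}=\frac y2\,\phi_j'\quad(0\le j\le n).\tag{2}$$
Integrating the first identity gives
$$\sum_{j=0}^n\phi_j=\beta,\qquad \sum_{j=0}^n\bar\phi_j=\frac\pi2.\tag{3}$$
In particular every $\bar\phi_j$ is finite.

Let $N=\{0,\dots,n\}$ if $\alpha>0$, and $N=\{1,\dots,n\}$ if $\alpha=0$. By (3), the vector $(\bar\phi_j)_{j\in N}$ lies in the open simplex
$$\Delta=\Bigl\{p\in(0,\infty)^N:\sum p_j=\pi/2\Bigr\}.$$
In the variables $t_j=\log a_j$, $j\in N$, define
$$W(t)=2\int_0^\infty\bigl(\beta(y)-\arctan y\bigr)\frac{dy}y.\tag{4}$$

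**Smoothness.** The integrand is smooth in $(t,y)$ across $y=0$. For $y\ge1$ write $\pi/2-\beta=\arcsin(G^{-1/2})$. Locally uniformly in $t$, the function $G^{-1/2}$ stays away from $1$. Its factors $(1+a_jy^2)^{-1/2}$ are $O(1/y)$ with all their $t$-derivatives, and its Gaussian factor is bounded with all its $t$-derivatives. So the integrand and each of its $t$-derivatives are $O(y^{-2})$. Thus $W$ is smooth, and we may differentiate under the integral.

**Gradient.** The second identity in (2) gives $\partial W/\partial t_j=\bar\phi_j$.

**Convexity.** Let $k\ne j$. In the integral defining $\bar\phi_j$, only $P$ depends on $t_k$, and $\partial P/\partial t_k>0$. Hence $W_{jk}<0$. By (3), each row of the symmetric matrix $(W_{jk})$ sums to zero. Therefore
$$\sum_{j,k}W_{jk}v_jv_k=\sum_{j<k}|W_{jk}|\,(v_j-v_k)^2,\tag{5}$$
which is positive unless all the $v_j$ are equal.

**Lower bound.** For each $j\in N$ we have $P\ge a_j$, so
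$$W(t)\ge2\int_0^\infty\bigl(\arctan(e^{t_j/2}y)-\arctan y\bigr)\frac{dy}y=\frac\pi2\,t_j.\tag{6}$$
The equality holds because both sides vanish at $t_j=0$ and have derivative $\pi/2$.

**Minimization.** Let $k=\min N$, and let $X\subset\mathbb R^N$ be a hyperplane $t_k=\text{const}$. For $p\in\Delta$, (6) gives
$$W(t)-p\cdot t\ \ge\ \sum_jp_j\bigl(\max_lt_l-t_j\bigr)\ \ge\ \bigl(\min_jp_j\bigr)\bigl(\max_lt_l-\min_lt_l\bigr).$$
This tends to $+\infty$ at infinity in $X$. By (5), the Hessian of $W|_X$ is positive definite. So $W-p\cdot t$ has exactly one critical point on $X$.

The critical point equations are $\bar\phi_j=p_j$ for $j\ne k$, and by (3) they imply $\bar\phi_k=p_k$. Thus $\bar\phi:X\to\Delta$ is bijective. In the coordinates indexed by $j\ne k$, its Jacobian is the Hessian of $W|_X$. It is therefore a diffeomorphism.

If $\alpha>0$, fixing $t_0$ means fixing $\alpha$. Dropping the coordinate $p_0$ gives (d).

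If $\alpha=0$, the substitution $(a,y)\mapsto(\kappa a,\kappa^{-1/2}y)$ preserves $\phi_j$ and multiplies $r_j$ by $\kappa^{-1/2}$. Each ray $\{\kappa a\}$ meets $X$ exactly once. This gives (e). ∎

## 3. The geometry: proof of (a), (b) and (c)

Pairing $H=J\nabla\theta$ with $Jv$, for tangent vectors $v$, shows that for any vector field $V$ along a Lagrangian immersion $F$,
$$H=V^\perp\iff d\theta=-\operatorname{Im}\sum_j\overline{V_j}\,dF_j.\tag{7}$$

**Lemma 2.** Let $\Sigma\subset\mathbb R^n$ be a hypersurface with a nowhere zero normal field $\nu$, and let $I$ be an interval. On $\Sigma\times I$ let $F_j(x,s)=w_j(s)x_j+c_j(s)$, with $w_j\ne0$. Suppose that
$$\overline{w_j}\,\partial_sF_j=\zeta(s)\,\nu_j(x)\quad\text{for all }j,$$
where $\zeta\ne0$. Then $F$ is a Lagrangian immersion. Suitably oriented, it has Lagrangian angle $\arg(\zeta w_1\cdots w_n)$.

*Proof.* Write $\operatorname{diag}(w_j)=UR$, with $U$ unitary and $R$ positive, both diagonal. Then $dF$ sends $e\in\nu^\perp$ to $URe$, and sends $\partial_s$ to $\zeta UR^{-1}\nu$. The vector $R^{-1}\nu$ is normal to the hyperplane $R(\nu^\perp)\subset\mathbb R^n$.

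So the image of $dF$ is the image of $\mathbb R^n$ under a unitary map: multiply the direction $R^{-1}\nu$ by $\zeta/|\zeta|$, then apply $U$. We orient the image by this map, whose determinant has argument $\arg(\zeta w_1\cdots w_n)$. ∎

**Corollary 3** ([JLT, Theorem A]). Let $(w,\theta)$ solve (1), with any $\alpha\in\mathbb R$, and let $\Sigma=\{\sum\lambda_jx_j^2=C\}$ with $C\ne0$. Then $F=(x_jw_j(s))_j$ is a Lagrangian immersion with angle $\theta$, and $CH=\alpha F^\perp$.

*Proof.* Apply Lemma 2 with $\nu_j=\lambda_jx_j$. Since $\operatorname{Im}\sum\overline{F_j}\,dF_j=C\operatorname{Im}\zeta\,ds$, criterion (7) holds with $V=\alpha F/C$. ∎

**Proof of (b).** Put $\eta=y+iP^{-1/2}$. The explicit curves satisfy $\overline{w_j}\,w_j'=\eta$. Since $\arg\eta=\pi/2-\beta$, equation (3) gives
$$\theta=\sum_j\psi_j+\frac\pi2-\phi_0,\qquad\text{hence}\qquad\theta'=-\alpha\operatorname{Im}\eta.\tag{8}$$
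By the definition of $\theta$, the ratio $\zeta/\eta$ is real and positive. The reparametrization $dy/ds=\zeta/\eta$ therefore gives a solution of (1) with $\operatorname{Im}\zeta>0$. It is maximal because $|w_j|\to\infty$ at both ends.

For the converse, by ODE uniqueness it suffices to realize every initial value $(w^0,\theta^0)$ with $\operatorname{Im}\zeta^0>0$. Write $\arg\zeta^0=\pi/2-\beta_0$, with $|\beta_0|<\pi/2$. Choose $y_0$ with the sign of $\beta_0$ and with $|y_0|<\min_j|w_j^0|$ such that
$$e^{-\alpha y_0^2}\prod_j\Bigl(1-\frac{y_0^2}{|w_j^0|^2}\Bigr)=\cos^2\beta_0.$$
This is possible because the left side falls from $1$ to $0$ as $|y_0|$ runs over that range.

Set $a_j^{-1}=|w_j^0|^2-y_0^2$. Then $r_j(y_0)=|w_j^0|$. The left side above equals $1/G(y_0)$, so $\beta(y_0)=\beta_0$. Choose $\psi$ so that $w(y_0)=w^0$. Then $\theta(y_0)\equiv\theta^0\pmod{2\pi}$, and adding a multiple of $2\pi$ to $\psi_1$ makes them equal. ∎

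**Proof of (a).** By (b) and Corollary 3, only properness and injectivity remain. Properness follows from $|F|\ge|y|$.

Each $\phi_j$ with $j\ge1$ is strictly increasing, and $|\phi_j|<\pi/2$ by (3). Suppose $F(x,y)=F(x',y')$, and choose $j$ with $x_j\ne0$. Then $\phi_j(y)\equiv\phi_j(y')\pmod\pi$. Hence $y=y'$, and so $x=x'$. ∎

**Proof of (c).** On either end $\{\pm y>0\}$, put $\xi_j=x_jr_j(y)$. This is a diffeomorphism onto $\{\sum a_j\xi_j^2>1\}$, since there the equation $\sum\xi_j^2/(a_j^{-1}+y^2)=1$ has a unique, simple root $y^2>0$. We have
$$F_j=\xi_je^{i(\psi_j+\phi_j(y))},\qquad|\xi|^2=y^2+O(1),\qquad\phi_j'=O\bigl(|y|^{-n-1}e^{-\alpha y^2/2}\bigr).$$
Since $\phi_j$ is odd, integrating the last estimate gives
$$|F-U_\pm\xi|=O\bigl(|\xi|^{1-n}e^{-\alpha|\xi|^2/2}\bigr).$$
The tangent planes also converge to $\Pi_\pm$, because in the proof of Lemma 2 we have $U\to U_\pm$ and $\zeta/|\zeta|\to\pm1$. (In the trivial case $n=1$, $\alpha=0$, the set $L$ is two lines parallel to its asymptotic cone $\Pi_+=\Pi_-$.) ∎

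This completes the proof of Theorem 1.

## 4. Supplement: the first integral and the translators

**The first integral** ([JLT, Theorem B]). Take any solution of (1), with $\alpha\in\mathbb R$. Write $w_j=r_je^{i\varphi_j}$, and define $u$ by $\dot u=2\operatorname{Re}\zeta$ and $u(s_0)=0$. The real and imaginary parts of (1) give
$$r_j^2=b_j+\lambda_ju,\qquad\dot\varphi_j=\lambda_jr_j^{-2}\operatorname{Im}\zeta,\qquad b_j=r_j(s_0)^2.\tag{9}$$
Also $\dot\zeta=i\dot\theta\zeta+|\zeta|^2\sum\lambda_jr_j^{-2}$, so $\operatorname{Im}\dot\zeta=-\frac\alpha2\dot u\operatorname{Im}\zeta$. Hence
$$A=-e^{\alpha u/2}\operatorname{Im}\zeta\quad\text{is constant.}\tag{10}$$

**Translators** ([JLT, Theorem G and Corollaries H, I]). Let $\dot c=\zeta$. When $\alpha\ne0$ this means $c=u/2-i\theta/\alpha+\text{const}$. Define $T:\mathbb R^n\times I\to\mathbb C^{n+1}$ by
$$T(x,s)=\Bigl(x_1w_1,\dots,x_nw_n,\ c-\tfrac12\sum\lambda_jx_j^2\Bigr).$$
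Apply Lemma 2 to the paraboloid $2x_{n+1}+\sum\lambda_jx_j^2=0$, with $\nu=(\lambda_1x_1,\dots,\lambda_nx_n,1)$ and $w_{n+1}=1$. It shows that $T$ is a Lagrangian immersion with angle $\theta$. Since $d\theta=-\alpha\operatorname{Im}dT_{n+1}$, (7) gives $H=(0,\dots,0,\alpha)^\perp$.

The map $T$ is an embedding:

- If $A\ne0$, then $\operatorname{Im}c$ is strictly monotone by (10). So $s$, and then $x$, are continuous functions of the image point.
- If $A=0$, then $u$ is strictly monotone and the $\varphi_j$ are constant. For fixed $\xi_j=x_jr_j$, the last coordinate is $\frac12u-\frac12\sum\lambda_j\xi_j^2/(b_j+\lambda_ju)$ plus a constant, and this expression increases strictly with $u$. So $T$ is an injective local diffeomorphism into an affine $(n+1)$-plane.

For the curves of Theorem 1 with $\psi=0$, we have $c=y^2/2+i\int_0^yP^{-1/2}$ up to a constant. Then $T$ is proper, because its first $n$ coordinates bound $x$ and the last then bounds $y$. By (3) and (8), its angle varies between $\sum_{j\ge1}\bar\phi_j$ and $\pi-\sum_{j\ge1}\bar\phi_j$. By (d), this oscillation can be made arbitrarily small for any fixed $\alpha>0$.

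## 5. Supplement: periodic solutions

We now prove [JLT, Theorems E and F]. Assume that $\lambda_j=\pm1$, $\lambda_1=C=1$ and $A>0$, and that either $\alpha<0$ or some $\lambda_j=-1$. The assertions are that all solutions are global and quasi-periodic, and that periodic ones are dense in each of the two cases below.

Write $\arg\zeta=\beta-\pi/2$, with $|\beta|<\pi/2$. Then (10) says $f_b(u,\beta)=0$, where
$$f_b(u,\beta)=\alpha u+\sum_j\log(b_j+\lambda_ju)+2\log\cos\beta-2\log A.$$
Since $\arg\zeta=\theta-\sum\varphi_j$, equations (1) and (9) give
$$(\dot u,\dot\beta)=Ae^{-\alpha u/2}\,(-\partial_\beta f_b,\ \partial_uf_b).\tag{11}$$
The function $f_b$ has compact superlevel sets and Hessian $-\operatorname{diag}(\sum r_j^{-4},\,2\sec^2\beta)$. So $\{f_b=0\}$ is a point or a regular closed convex curve. In both cases the $r_j$ stay in a compact subset of $(0,\infty)$, so the solution exists for all $s$. If $w$ is periodic, $F$ descends to a proper immersion of $\Sigma\times\mathbb S^1$.

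**(i) A point.** Here $u=\beta=0$, which happens exactly when $\alpha+\sum\lambda_j/b_j=0$ and $\prod b_j=A^2$. Then $\dot\varphi_j=-\lambda_jA/b_j$, so $L$ is invariant under a one-parameter diagonal unitary group. The angle $\theta$ is linear in $s$. It is harmonic because the metric is independent of $s$ and $\partial_s\perp T\Sigma$.

The solution is periodic exactly when the $b_j$ have rational ratios. Such data are dense. If $\alpha\ne0$, approximate the $1/b_j$ by rationals and rescale to restore the constraint. If $\alpha=0$, approximate them by rationals within the constraint hyperplane.

**(ii) A curve.** By (11), $(u,\beta)$ is periodic. Over one period $\varphi_j$ gains a constant $\gamma_j$, and $\theta$ gains $\sum\gamma_j$, which is zero if $\alpha=0$. So $w$ is periodic exactly when $\gamma\in(\pi\mathbb Q)^n$. We prove that such data are dense by again writing the angles as a gradient.

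Fix $A$ and let $b$ vary in $\mathbb R^n$, dropping the normalization $u(s_0)=0$. Any point of $\{f_b=0\}$, together with phases $\varphi_j$, gives initial data. Let $S(b)$ be the area of $K_b=\{f_b\ge0\}$.

The set $\Omega=\{b:\sup f_b>0\}$ is open and convex, since $f$ is jointly concave in $(b,u,\beta)$. On $\Omega$ the function $S$ is real analytic, by the implicit function theorem in polar coordinates about an interior point of $K_b$. With $\sigma$ denoting arc length, (9)–(11) give
$$\frac{\partial S}{\partial b_j}=\oint\frac{d\sigma}{r_j^2\,|\nabla f_b|}=-\lambda_j\gamma_j.$$
Reversing the signs of $u,\lambda,\alpha$ preserves $S$. So in studying $S$ we may assume that $\alpha\le0$ and that some $\lambda_j=1$.

**Lemma 4.** Let $p\in(0,\infty)^n$ and put $p_\pm=\sum_{\lambda_j=\pm1}p_j$. Suppose $p_+>\pi$ and $|p|<\sqrt2\,\pi$. Suppose also that $p_+>p_-$ if $\alpha<0$, and that $p_+=p_-$ if $\alpha=0$. Then $p=\nabla S(b)$ for some $b\in\Omega$.

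*Proof.* We minimize $E(b)=p\cdot b-S(b)$ over those $b$ with $K_b\ne\emptyset$. Let $[u_2-\ell,u_2]$ be the projection of $K_b$ to the $u$-axis, and let $\rho_j>0$ be the minimum of $b_j+\lambda_ju$ on it. Since $S\le\pi\ell$,
$$E\ge p\cdot\rho+(p_+-\pi)\ell-(p_+-p_-)u_2.$$
If $\alpha<0$, then $f_b(u_2,0)\ge0$ gives $|\alpha|u_2\le\sum\log(\rho_j+\ell)-2\log A$. If $\alpha=0$, then $E$ is invariant under adding multiples of $\lambda$ to $b$, and we arrange $u_2=0$.

In both cases an upper bound on $E$ bounds $\rho$ and $\ell$, then $u_2$, and hence $b$ and $K_b$. The set $\{f\ge0\}\subset\mathbb R^{n+2}$ is closed. So a minimizing sequence has a limit point $b$ with $K_b\ne\emptyset$, and by Fatou's lemma $b$ is a minimizer.

Suppose $b\notin\Omega$. Then $K_b$ is a single point; let $v=(r_j^{-2})_j$ there. The function $f_{b+\varepsilon v}$ has maximum $\varepsilon|v|^2+O(\varepsilon^2)$, with Hessian $-\operatorname{diag}(|v|^2,2)+O(\varepsilon)$ at the maximum. So $K_{b+\varepsilon v}$ is asymptotically an ellipse with semi-axes $\sqrt{2\varepsilon}$ and $|v|\sqrt\varepsilon$, and
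$$S(b+\varepsilon v)=\sqrt2\,\pi|v|\,\varepsilon+o(\varepsilon).$$
Since $p\cdot v<\sqrt2\,\pi|v|$, this contradicts minimality. Hence $b\in\Omega$ and $\nabla S(b)=p$. ∎

For $n=1$ the lemma gives the interval $(\pi,\sqrt2\,\pi)$ of Abresch and Langer [AL], which [JLT] uses as an input.

Put $Y=\mathbb R^n$ if $\alpha<0$ and $Y=\lambda^\perp$ if $\alpha=0$, so that $\nabla S$ maps $\Omega$ into $Y$. The vectors $p$ of Lemma 4 form an open subset of $Y$, which is nonempty in the following cases:

- If $\alpha<0$, take one $p_j$ with $\lambda_j=1$ slightly above $\pi$, and the others small.
- If $\alpha=0$ and $n\ge3$, take $p_+=p_-$ slightly above $\pi$, each divided equally among its terms.

By Sard's theorem, $\nabla S:\Omega\to Y$ is then a submersion somewhere. By analyticity it is a submersion on a dense open set. Hence $\gamma\in(\pi\mathbb Q)^n$ for a dense set of $b\in\Omega$. The regular curve $\{f_b=0\}$ moves continuously with $b$, so periodic initial data are dense.

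In the remaining case $\alpha=0$, $n=2$, system (1) gives $\ddot w=-w$, so every solution is periodic. ∎
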